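\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Additivity of Bi-Free Fisher Information and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

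\begin{abstract}
Charlesworth and Skoufranis asked whether additivity of the bi-free Fisher information implies bi-free independence. We show that it does not, even for a commuting pair consisting of one left and one right operator, and we determine the marginal distributions of such a pair for which it does. It is also shown that additivity of the non-microstate bi-free entropy does characterize bi-freeness, for any number of bi-partite families of finite entropy and without any traciality assumption. This characterization fails for general two-faced families.
\end{abstract}

\maketitle

\section{Introduction}

In free probability, the Fisher information $\Phi^*$ of a tuple of self-adjoint operators is the sum of the squared norms of its conjugate variables. The non-microstate entropy $\chi^*$ is obtained by integrating $\Phi^*$ along semicircular perturbations \cite{V5}. The Fisher information of a union of two tuples is at least the sum of their Fisher informations, with equality if the tuples are free. In \cite{V6}, Voiculescu proved the converse for tracial states: equality, with all terms finite, implies freeness. A version with amalgamation was obtained in \cite{NSS}.

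Bi-free probability was introduced in \cite{V14} in order to treat left and right operators on a free product space together. Bi-free independence has been characterized by the vanishing of mixed cumulants \cite{CNS} and by a condition on alternating moments \cite{C}. In \cite{CS}, Charlesworth and Skoufranis defined the Fisher information and the non-microstate entropy of a two-faced family and proved that they are additive on bi-free families. They asked \cite[Question 8.1]{CS} whether, conversely, the equality
\[
\Phi^*(\mathbf X,\mathbf X'\sqcup\mathbf Y,\mathbf Y')=\Phi^*(\mathbf X\sqcup\mathbf Y)+\Phi^*(\mathbf X'\sqcup\mathbf Y')<\infty
\]
implies that $(\mathbf X,\mathbf Y)$ and $(\mathbf X',\mathbf Y')$ are bi-free. Voiculescu's argument relies on traciality, which usually fails in the bi-free setting. Partial results were obtained in \cite[Section 8]{CS} for one left operator $X$ and one right operator $Y$, where the question is whether $\Phi^*(X\sqcup Y)=\Phi^*(X)+\Phi^*(Y)<\infty$ forces classical independence. The lack of a bi-free criterion of this kind was noted again in \cite[Section 9]{KS}.

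This paper answers the question in the negative. A counterexample is given by the commuting pair with joint density
\[
\frac14\Big(1+\frac1{2xy}\Big),\qquad 1\le |x|\le 2,\quad 1\le |y|\le 2
\]
(Example \ref{ex:gap}). For one left and one right operator, we determine exactly which marginal distributions admit a counterexample. Additivity forces independence if and only if the measures in the Nevanlinna representations of the two reciprocal Cauchy transforms are both absolutely continuous (Theorem \ref{thm:pair}). For commuting pairs the exact condition is different (Theorem \ref{thm:commuting}), and it holds as soon as one marginal density is positive almost everywhere on the convex hull of its support. The answer is also positive for families of commuting pairs whose densities are bounded above and below on rectangles (Proposition \ref{prop:rectangle}).

We then show that the desired characterization holds when Fisher information is replaced by entropy. Suppose that within each of several families the left operators commute with the right ones or, more generally, that each family has rank $\le1$ commutation in the sense of \cite{V16}. If their entropies are finite, then the families are bi-free if and only if their entropy is additive (Theorem \ref{thm:main}). Nothing is assumed about commutation between different families. In fact, bi-freeness already follows from additivity of the Fisher information after a single, sufficiently large semicircular perturbation, and this needs no finiteness assumption. The commutation hypothesis cannot be omitted (Example \ref{ex:matrix}).

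The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and attaches to each family of finite Fisher information a defect space, which contains the obstruction to a positive answer. In Section \ref{sec:pair} we compute this space for a single operator and treat pairs. In Section \ref{sec:entropy} we show that it vanishes after a large semicircular perturbation and deduce the characterization by entropy.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $(A,\varphi)$ is a unital $\mathrm C^*$-algebra with a state, which need not be tracial or faithful. Inner products are linear in the first variable.

\subsection{Two-Faced Families and Bi-Free Cumulants}

A \emph{family} $Z=(X_1,\dots,X_n\sqcup Y_1,\dots,Y_m)$ consists of self-adjoint elements of $A$, the $X_i$ being called left operators and the $Y_j$ right operators. We allow $n=0$ or $m=0$. We write $H_Z$ for the GNS space of the unital algebra generated by $Z$, and $\Omega$ for its cyclic vector. The GNS space of a subfamily is regarded as a subspace of $H_Z$.

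A \emph{word} is a formal, possibly empty, product of members of $Z$, which are treated as distinct letters. The same symbol is used for the operator obtained by evaluating it. For a word $W$, we denote by $W_\ell$ and $W_r$ the subwords formed by its left and by its right letters.

We refer to \cite{V14} for bi-free independence and to \cite{CNS} for bi-free cumulants. Cumulants and moments determine each other, and families are bi-free if and only if the mixed bi-free cumulants of their members vanish \cite[Theorem 4.3.1]{CNS}. In particular, cumulants are additive under entrywise sums of bi-free families. A single left operator and a single right operator are bi-free if and only if $\varphi(W)=\varphi(W_\ell)\varphi(W_r)$ for every word $W$ in them \cite[Proposition 2.16]{V14}. In this case we call them \emph{independent}.

\begin{definition}[cf.\ \cite{V16}]
A family $Z$ has \emph{rank $\le1$ commutation} if each $[X_i,Y_j]$ acts on $H_Z$ as a scalar multiple of the projection onto $\C\Omega$.
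\end{definition}

This includes the \emph{bi-partite} families, for which $[X_i,Y_j]=0$ for all $i,j$, and hence all families having only left or only right operators.

\subsection{Bi-Free Fisher Information and Entropy}

For a left letter $z$ and a word $W$, set
\[
B_z(W)=\sum_{W=W'zW''}\varphi(W''_\ell)\,W'W''_r,
\]
where the sum runs over the occurrences of $z$ in $W$. Equivalently, $B_z(1)=0$ and, for every letter $z'$,
\begin{equation}\label{eq:recursion}
B_z(z'W)=z'B_z(W)+\delta_{z,z'}\,\varphi(W_\ell)W_r.
\end{equation}
For a right letter $z$, the roles of $\ell$ and $r$ are interchanged.

\begin{definition}[\cite{CS}]
The \emph{conjugate variable} of a letter $z$ in $Z$ is the vector $\xi_z\in H_Z$, unique if it exists, such that
\begin{equation}\label{eq:conjugate}
\langle W\xi_z,\Omega\rangle=\varphi(B_z(W))\quad\text{for all words }W.
\end{equation}
The \emph{bi-free Fisher information} is $\Phi^*(Z)=\sum_z\|\xi_z\|^2$ if all conjugate variables exist, and $\infty$ otherwise.

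Let $S_1,\dots,S_n$ be left and $T_1,\dots,T_m$ be right standard semicircular operators, such that $Z$ and these $n+m$ one-element families are bi-free. Write $Z(t)$ for the family with left operators $X_i+\sqrt t\,S_i$ and right operators $Y_j+\sqrt t\,T_j$. The \emph{non-microstate bi-free entropy} is
\[
\chi^*(Z)=\frac{n+m}2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac{n+m}{1+t}-\Phi^*(Z(t))\Big)\,dt\in[-\infty,\infty).
\]
\end{definition}

Equation \eqref{eq:conjugate} is the moment form of the definition in \cite[Section 2]{CS}. There it is also assumed that the operators satisfy no algebraic relations, other than possibly the commutation of left with right operators. This plays no role here. All the quantities above depend only on the joint distribution, and relations can be removed by adding a direct summand on which $\varphi$ vanishes.

\begin{theorem}[{\cite[Section 5]{CS}}]\label{thm:CS}
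If $Z$ is the union of bi-free families $Z_1,\dots,Z_K$, then $\Phi^*(Z)=\sum_k\Phi^*(Z_k)$.
\end{theorem}

We call families $Z_1,\dots,Z_K$ with union $Z$ \emph{Fisher additive} if $\Phi^*(Z)=\sum_k\Phi^*(Z_k)<\infty$. The following standard observation describes this condition.

\begin{lemma}\label{lem:equality}
Suppose that each $\Phi^*(Z_k)$ is finite. Then $\Phi^*(Z)\ge\sum_k\Phi^*(Z_k)$. Equality holds if and only if, for every $k$, the conjugate variables of $Z_k$ satisfy \eqref{eq:conjugate} for all words in $Z$.
\end{lemma}

\begin{proof}
If a letter $z$ of $Z_k$ has a conjugate variable in $Z$, then the projection of this vector onto $H_{Z_k}$ satisfies \eqref{eq:conjugate} for all words in $Z_k$. The projection is therefore the conjugate variable of $z$ in $Z_k$. Both claims follow by comparing norms.
\end{proof}

\subsection{Defect Spaces}

\begin{definition}
Let $\Phi^*(Z)<\infty$. For a letter $z$ and a word $W$, put
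\[
D_z(W)=W\xi_z-B_z(W)\Omega\in H_Z.
\]
The \emph{defect space} $\cN(Z)$ consists of the vectors of $H_Z$ that are orthogonal to $\Omega$ and to every $D_z(W)$.
\end{definition}

Note that \eqref{eq:conjugate} says precisely that $D_z(W)\perp\Omega$.

\begin{proposition}\label{prop:unique}
If $Z_1,\dots,Z_K$ are Fisher additive and $\cN(Z_k)=\{0\}$ for all $k$, then $Z_1,\dots,Z_K$ are bi-free.
\end{proposition}

\begin{proof}
Let $\psi$ be the joint distribution of bi-free copies of $Z_1,\dots,Z_K$. These copies are Fisher additive by Theorem \ref{thm:CS}, and each $H_{Z_k}$ is a subspace of the GNS spaces of both $\varphi$ and $\psi$. We prove by induction on the length of a word $W$ that
\[
\varphi(WM)=\psi(WM)\quad\text{for every $k$ and every word $M$ in }Z_k.
\]
This is clear if $W$ is empty. Otherwise fix $k$, and consider the two bounded functionals $v\mapsto\langle Wv,\Omega\rangle$ on $H_{Z_k}$, computed in the two GNS spaces. They agree at $\Omega$, because $W$ is a shorter word followed by a single letter. If $z$ is a left letter of $Z_k$ and $M$ is a word in $Z_k$, then Lemma \ref{lem:equality} gives
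\[
\langle WD_z(M),\Omega\rangle=\varphi\big(B_z(WM)-WB_z(M)\big)
=\sum_{W=W'zW''}\varphi(W''_\ell M_\ell)\,\varphi(W'W''_rM_r),
\]
and the same formula holds for $\psi$. The words $W''_\ell$ and $W'W''_r$ are shorter than $W$, so the two functionals agree at $D_z(M)$. Right letters are treated symmetrically. Since $\cN(Z_k)=\{0\}$, the functionals coincide, and evaluating them at $M\Omega$ completes the induction. Thus $\varphi$ and $\psi$ agree on all words.
\end{proof}

\section{Fisher Information of Pairs of Operators}\label{sec:pair}

In this section we compute the defect space of a single operator and use it to decide when a Fisher additive pair must be independent.

Let $\mu$ be a compactly supported probability measure on $\R$. For $\zeta\in L^1(\mu)$ and $\Im w>0$, write
\[
G(w)=\int\frac{d\mu(x)}{w-x},\qquad G_\zeta(w)=\int\frac{\zeta(x)\,d\mu(x)}{w-x}.
\]
The same symbols denote the boundary values on $\R$, which exist almost everywhere. Recall that the imaginary part of the boundary value of the Cauchy transform of a real measure is $-\pi$ times the density of its absolutely continuous part. For this and for the other facts on harmonic functions and Hardy spaces used below, see \cite{G}.

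For a single operator with distribution $\mu$, the quantity $\Phi^*$ is the free Fisher information. It is finite if and only if $\mu$ has a density $p\in L^3(\R)$, and then the conjugate variable is $\xi_\mu=2\Re G$ (see \cite[Section 3]{V5} and \cite[Chapter 8]{MS}). We write $D_\mu$ and $\cN_\mu\subseteq L^2(\mu)$ for the corresponding objects of Section \ref{sec:prelim}. Finally, $\rho_\mu$ denotes the finite positive measure in the Nevanlinna representation
\[
\frac1{G(w)}=w-\alpha-\int\frac{d\rho_\mu(s)}{w-s},\qquad \alpha=\int x\,d\mu(x).
\]

\begin{proposition}\label{prop:defect}
Let $\mu$ have a density $p\in L^3(\R)$.
\begin{enumerate}[(i)]
\item A function $\zeta\in L^2(\mu)$ belongs to $\C1\oplus\cN_\mu$ if and only if $G_\zeta=\zeta G$ holds $\mu$-almost everywhere.
\item The space $\cN_\mu$ is isomorphic to the $L^2$-space of the singular part of $\rho_\mu$. In particular, $\cN_\mu=\{0\}$ if and only if $\rho_\mu$ is absolutely continuous.
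\end{enumerate}
\end{proposition}

\begin{proof}
The functions $D_\mu(x^k)$ are real. Also, the function $G_\zeta-\zeta G$ is real for real $\zeta$. It therefore suffices to consider real $\zeta$.

(i) For large $|w|$ we have
\[
\sum_{k\ge0}w^{-k-1}D_\mu(x^k)=\frac{\xi_\mu(x)-G(w)}{w-x}.
\]
Hence $\zeta\in\C1\oplus\cN_\mu$ if and only if
\begin{equation}\label{eq:product}
G_{\xi_\mu\zeta}=GG_\zeta\quad\text{on the upper half-plane}.
\end{equation}
The imaginary parts of the boundary values of the two sides of \eqref{eq:product} agree if and only if
\begin{equation}\label{eq:boundary}
2\zeta p\Re G=p\Re G_\zeta+\zeta p\Re G\quad\text{almost everywhere}.
\end{equation}
Since $\Im G_\zeta=\zeta\Im G$, equation \eqref{eq:boundary} is equivalent to the condition in (i). It remains to see that \eqref{eq:boundary} implies \eqref{eq:product}. H\"older's inequality gives $\zeta p\in L^{3/2}(\R)$. By the theorem of M.~Riesz, $G\in H^3$ and $G_\zeta\in H^{3/2}$, so $GG_\zeta\in H^1$. A function $F\in H^1$ is the Cauchy transform of $-\pi^{-1}\Im F(x)\,dx$, and \eqref{eq:product} follows.

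(ii) Let $X$ be multiplication by $x$ on $L^2(\mu)$, and let $X^\circ$ be its compression to $L^2(\mu)\ominus\C1$. Since $1$ is cyclic for $X$, the vector $v=x-\alpha$ is cyclic for $X^\circ$. Inverting the $2\times2$ block matrix $w-X$ gives
\[
\frac1{G(w)}=w-\alpha-\langle(w-X^\circ)^{-1}v,v\rangle,\qquad
(w-X)^{-1}1=G(w)\big(1+(w-X^\circ)^{-1}v\big).
\]
By the first formula, $\rho_\mu$ is the spectral measure of $X^\circ$ at $v$. Thus $u\mapsto u(X^\circ)v$ is a unitary from $L^2(\rho_\mu)$ onto $L^2(\mu)\ominus\C1$, and it commutes with complex conjugation. For real $u$ and $\zeta=u(X^\circ)v$, the second formula yields
\[
\frac{G_\zeta(w)}{G(w)}=\int\frac{u(s)\,d\rho_\mu(s)}{w-s}.
\]
By (i) and the identity $\Im G_\zeta=\zeta\Im G$, we have $\zeta\in\cN_\mu$ if and only if this quotient has real boundary values almost everywhere on $\{p>0\}$. The absolutely continuous part of $\rho_\mu$ has density $\pi^{-1}\Im(1/G)=p/|G|^2$. The condition therefore says that $u$ vanishes almost everywhere with respect to this part.
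\end{proof}

\begin{corollary}\label{cor:support}
Let $\mu$ have a density $p\in L^3(\R)$, and let $[a,b]$ be the convex hull of its support.
\begin{enumerate}[(i)]
\item If $G(c)=0$ for some real $c$ outside the support of $\mu$, then $(x-c)^{-1}\in\cN_\mu$.
\item If $p>0$ almost everywhere on $[a,b]$, then $\cN_\mu$ contains no non-zero bounded function.
\item If $p$ is bounded below by a positive constant on $[a,b]$, then $\cN_\mu=\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The function $\zeta=(x-c)^{-1}$ has mean $-G(c)=0$, and $G_\zeta(w)=G(w)/(w-c)$.

(ii) Let $\zeta\in\cN_\mu$ be real with $|\zeta|\le1/2$. The Cauchy transform $\widetilde G=G+G_\zeta$ of the probability measure $(1+\zeta)\mu$ equals $(1+\zeta)G$ almost everywhere on $[a,b]$. Outside $[a,b]$, the functions $G$ and $\widetilde G$ are real and have the same sign. Hence the bounded harmonic functions $\arg G$ and $\arg\widetilde G$ have the same boundary values, and so they coincide. It follows that $\widetilde G/G$ is constant. The constant is $1$, by the behaviour at infinity, so $\zeta=0$.

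(iii) The measure $\rho_\mu$ is supported in $[a,b]$, and its singular part is concentrated on the points $x$ at which $\Im(1/G(x+i\varepsilon))\to\infty$ as $\varepsilon\downarrow0$. There are no such points, since $-\Im G(x+i\varepsilon)$ is bounded below by a positive constant for $x\in[a,b]$ and $0<\varepsilon<1$.
\end{proof}

In the next two theorems, $\mu$ and $\nu$ are compactly supported probability measures of finite free Fisher information. A \emph{pair with marginals $\mu,\nu$} consists of a left operator $X$ with distribution $\mu$ and a right operator $Y$ with distribution $\nu$. It is Fisher additive when $\Phi^*(X\sqcup Y)=\Phi^*(X)+\Phi^*(Y)$.

\begin{theorem}\label{thm:commuting}
A commuting pair $(X,Y)$ with marginals $\mu,\nu$ is Fisher additive if and only if, for every polynomial $q$,
\[
\mathbb E[q(Y)\mid X]\in\C1\oplus\cN_\mu\quad\text{and}\quad\mathbb E[q(X)\mid Y]\in\C1\oplus\cN_\nu.
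\]
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item every Fisher additive commuting pair with marginals $\mu,\nu$ is independent,
\item at least one of $\cN_\mu$ and $\cN_\nu$ contains no non-zero bounded function.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be the joint law of $(X,Y)$. For a word with $k$ left and $l$ right letters, the relation \eqref{eq:conjugate} for $\xi_\mu$ reads $\int D_\mu(x^k)\,y^l\,d\sigma=0$. The relation for $\xi_\nu$ is symmetric. The first claim now follows from Lemma \ref{lem:equality}.

If $X$ and $Y$ are not independent, then each of the two conditional expectations is non-constant for some polynomial $q$. These functions are bounded, so (ii) implies (i). If (ii) fails, choose non-zero real functions $\zeta\in\cN_\mu$ and $\zeta'\in\cN_\nu$ bounded by $1$. Then
\[
d\sigma(x,y)=\big(1+\zeta(x)\zeta'(y)\big)\,d\mu(x)\,d\nu(y)
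\]
is a probability measure with marginals $\mu,\nu$. It differs from $\mu\otimes\nu$ and satisfies the criterion just proved.
\end{proof}

\begin{example}\label{ex:gap}
Let $\mu=\nu$ be the uniform distribution on $E=[-2,-1]\cup[1,2]$. Its density is bounded, so its free Fisher information is finite. By symmetry $G(0)=0$, so $1/x\in\cN_\mu$. Hence the commuting pair with density $\frac14\big(1+\frac1{2xy}\big)$ on $E\times E$ satisfies
\[
\Phi^*(X\sqcup Y)=\Phi^*(X)+\Phi^*(Y)<\infty.
\]
However, $\varphi(X)=\varphi(Y)=0$ and $\varphi(XY)=1/2$. This answers \cite[Question 8.1]{CS} in the negative. Here the state is a faithful trace, and $X$ and $Y$ satisfy no polynomial relation beyond commutation.\qed
\end{example}

When the operators are not required to commute, one non-zero defect space suffices for a counterexample.

\begin{theorem}\label{thm:pair}
The following are equivalent:
\begin{enumerate}[(i)]
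\item every Fisher additive pair with marginals $\mu,\nu$ is independent,
\item both $\rho_\mu$ and $\rho_\nu$ are absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:unique} and \ref{prop:defect} show that (ii) implies (i). If (ii) fails, we may assume by symmetry that $\cN_\nu$ contains a unit vector $\zeta$. On $L^2(\mu)\otimes L^2(\nu)$, with $\Omega=1\otimes1$, let $P$ be the projection onto $\C(1\otimes\zeta)$, and put
\[
X=x\otimes1+P,\qquad Y=1\otimes y.
\]
Since $\zeta\perp1$, we have $X^k\Omega=x^k\otimes1$. Thus the marginals are $\mu,\nu$, and the conjugate variables of $X$ and $Y$ taken separately are $\xi_\mu\otimes1$ and $1\otimes\xi_\nu$. We claim that, for every word $W$ with $k$ left and $l$ right letters,
\begin{align*}
W(\xi_\mu\otimes1)&=D_\mu(x^k)\otimes y^l+B_X(W)\Omega,\\
W(1\otimes\xi_\nu)&=x^k\otimes D_\nu(y^l)+B_Y(W)\Omega.
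\end{align*}
This holds for the empty word. The projection $P$ annihilates the first term on the right of each line, because $D_\mu(x^k)\perp1$ and $D_\nu(y^l)\perp\zeta$. The claim then follows by induction from \eqref{eq:recursion}, the identity $xD_\mu(x^k)=D_\mu(x^{k+1})+\varphi(X^k)1$ and its analogue for $\nu$.

Taking inner products with $\Omega$ gives \eqref{eq:conjugate}, so the pair is Fisher additive. If it were independent, we would have $\langle X(1\otimes q),1\otimes q\rangle=\varphi(X)\|q\|^2$ for all polynomials $q$, and hence for all $q\in L^2(\nu)$. For $q=\zeta$, the left-hand side is $\varphi(X)+1$.
\end{proof}

We close the section with a class of two-faced families for which the question has a positive answer.

\begin{proposition}\label{prop:rectangle}
For $1\le k\le K$, let $Z_k=(X_k\sqcup Y_k)$ be a commuting pair whose law is supported on a rectangle, with a density bounded above and below there by positive constants. If $Z_1,\dots,Z_K$ are Fisher additive, then they are bi-free.
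\end{proposition}

\begin{proof}
By Proposition \ref{prop:unique}, it suffices to show that such a pair $(X\sqcup Y)$, of finite Fisher information, has zero defect space. Let $f$ be its density on the rectangle $I\times J$. Let $p$ and $G$ be the density and the Cauchy transform of the law of $X$, and let $\xi$ be the conjugate variable of $X$ in the pair. The conjugate variables are real, so it suffices to consider a real $\zeta$ in the defect space.

Both $1$ and $\zeta$ are orthogonal to all $D_X(X^kY^l)$. Letting $l$ vary and summing over $k$ as in \eqref{eq:product}, we find for almost every $y\in J$ that
\[
\int_I\frac{\xi(x,y)h(x)}{w-x}\,dx=G(w)C_h(w),\qquad\text{where } C_h(w)=\int_I\frac{h(x)}{w-x}\,dx,
\]
both for $h=h_0:=f(\cdot,y)$ and for $h=h_1:=\zeta(\cdot,y)f(\cdot,y)$. Taking imaginary parts on the boundary gives $(\xi(\cdot,y)-\Re G)h=p\Re C_h$. Since $p>0$ on $I$, comparing the two choices of $h$ shows that $C_{h_1}=\zeta(\cdot,y)C_{h_0}$ almost everywhere on $I$. Now apply Proposition \ref{prop:defect}(i) and Corollary \ref{cor:support}(iii) to the probability density proportional to $h_0$. They show that $\zeta(\cdot,y)$ is constant for almost every $y$. By symmetry, $\zeta(x,\cdot)$ is constant for almost every $x$. Hence $\zeta$ is constant, and $\zeta\perp1$ gives $\zeta=0$.
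\end{proof}

\section{Semicircular Perturbations and Bi-Free Entropy}\label{sec:entropy}

The aim of this section is to prove that a family with rank $\le1$ commutation has zero defect space after a large semicircular perturbation. We begin with a concrete model for $Z(t)$.

\begin{notation}\label{not:fock}
Let $Z=(X_1,\dots,X_n\sqcup Y_1,\dots,Y_m)$, let $H=H_Z$, and let $\mathfrak h$ be a Hilbert space with orthonormal basis $e_1,\dots,e_n,f_1,\dots,f_m$. Put
\[
\cF=\bigoplus_{k\ge0}H\otimes(\mathfrak h\otimes H)^{\otimes k},
\]
with the vector state $\varphi$ given by $\Omega\in H$. A vector has \emph{finite length} if it has finitely many non-zero components in this sum. Let $X_i$ act on the first tensor factor and $Y_j$ on the last, and define
\[
L_iv=\Omega\otimes e_i\otimes v,\qquad R_jv=v\otimes f_j\otimes\Omega,\qquad S_i=L_i+L_i^*,\qquad T_j=R_j+R_j^*.
\]
Deleting the factors equal to $\Omega$ identifies $\cF$ with the free product of $H$ and the full Fock space over $\mathfrak h$, on which these operators act by the left and right regular representations. Therefore
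\[
U_i=X_i+\sqrt t\,S_i,\qquad V_j=Y_j+\sqrt t\,T_j
\]
realize $Z(t)$. We denote by $\cK$, $\cL$ and $\cR$ the closed spans of the vectors $W\Omega$, where $W$ runs over all words, over the words in the $U_i$, and over the words in the $V_j$, respectively. Thus $\cK=H_{Z(t)}$, and the projection $P_\cK$ onto $\cK$ commutes with all $U_i$ and $V_j$.
\end{notation}

It follows from the definitions that $[U_i,V_j]$ equals $[X_i,Y_j]$ on $H$ and vanishes on $\cF\ominus H$. Also, for vectors $v,w$ of finite length,
\begin{equation}\label{eq:action}
\begin{split}
U_k(v\otimes e_i\otimes w)&=(U_kv)\otimes e_i\otimes w+\sqrt t\,\delta_{k,i}\langle v,\Omega\rangle w,\\
V_j(v\otimes e_i\otimes w)&=v\otimes e_i\otimes(V_jw).
\end{split}
\end{equation}
The first assertion of the next lemma is the familiar formula for the conjugate variables of a semicircular perturbation \cite{V5,CS}.

\begin{lemma}\label{lem:model}
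For $t>0$, the conjugate variable of $U_i$ in $Z(t)$ is $t^{-1/2}P_\cK(\Omega\otimes e_i\otimes\Omega)$, and
\[
D_{U_i}(W)=t^{-1/2}P_\cK(W_\ell\Omega\otimes e_i\otimes W_r\Omega).
\]
The same formulas hold for $V_j$, with $f_j$ in place of $e_i$. In particular, $\Phi^*(Z(t))<\infty$.
\end{lemma}

\begin{proof}
Induction on the length of $W$, using \eqref{eq:recursion} and \eqref{eq:action}, gives
\[
W(\Omega\otimes e_i\otimes\Omega)=W_\ell\Omega\otimes e_i\otimes W_r\Omega+\sqrt t\,B_{U_i}(W)\Omega.
\]
The first term on the right is orthogonal to $\Omega$, so both formulas follow by applying $P_\cK$. Reversing the order of the tensor factors exchanges left and right, and gives the formulas for $V_j$.
\end{proof}

For the next two lemmas we assume that
\begin{equation}\label{eq:small}
\text{$Z$ has rank $\le1$ commutation},\qquad t=1,\qquad \|X_i\|,\|Y_j\|\le\varepsilon,\qquad 48\max(n,m)\,\varepsilon\le1.
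\end{equation}
Each $[U_i,V_j]$ is then a multiple of the projection onto $\C\Omega$. Consequently, the span of the vectors $ab\Omega$, with $a$ a word in the $U_i$ and $b$ a word in the $V_j$, is invariant under all $U_i$ and $V_j$. It is therefore dense in $\cK$, and so is the span of the vectors $ba\Omega$. This is the only use of the commutation hypothesis.

Let $Q$ be the projection of $\cF$ onto the closed span of the tensors whose factors from $\mathfrak h$ all lie in $\{f_1,\dots,f_m\}$. Then $\cR\subseteq Q\cF$, $QL_i=0$, and $Q$ commutes with each $X_i$. For $v$ of finite length, define a bounded operator on $\cF$ by
\[
A_{v,i}w=v\otimes e_i\otimes w,
\]
so that $L_i=A_{\Omega,i}$. Let $a$ be a word in the $U_k$ and let $w'\in Q\cF$. Expanding $a^*(v\otimes e_i\otimes w)$ by \eqref{eq:action} and taking the inner product with $w'$, we obtain
\begin{equation}\label{eq:adjoint}
A_{v,i}^*\,aw'=\sum_{a=a'U_ia''}\langle a'\Omega,v\rangle\,a''w'.
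\end{equation}
In particular, $A_{v,i}^*\cK\subseteq\cK$.

For a non-empty sequence $I=(i_1,\dots,i_k)$ in $\{1,\dots,n\}$, write $L_I=L_{i_1}\cdots L_{i_k}$, and let $\kappa_I(X)$ be the free cumulant of $(X_{i_1},\dots,X_{i_k})$. Series of annihilation operators with free cumulants as coefficients are familiar from the Fock space model of the $R$-transform \cite{N}. We use one to integrate out the left operators.

\begin{lemma}\label{lem:slice}
Assume \eqref{eq:small}. The series
\[
\Pi=1-\sum_iL_iL_i^*-\sum_iX_iL_i^*+\sum_I\kappa_I(X)L_I^*
\]
converges in norm, and $\Pi aw=\varphi(a)w$ for every word $a$ in the $U_i$ and every $w\in\cR$. In particular, $\Pi\cK\subseteq\cR$. Moreover,
\begin{equation}\label{eq:contraction}
\|Qg\|\le\frac23\sup_I\|QL_I^*g\|\qquad\text{for all }g\in\cK\ominus\cR.
\end{equation}
\end{lemma}

\begin{proof}
There are at most $4^k$ non-crossing partitions of $k$ points, and the M\"obius function on them is bounded by $4^k$ (see \cite{NS}). Hence $|\kappa_I(X)|\le(16\varepsilon)^k$ for $I$ of length $k$, and
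\[
\sum_I|\kappa_I(X)|\le\sum_{k\ge1}(16n\varepsilon)^k\le\frac12.
\]
This proves convergence. The operators $S_i$ form a free semicircular system, free from the $X_i$. Thus $\kappa_I(U)=\kappa_I(X)+1$ if $I=(i,i)$ for some $i$, and $\kappa_I(U)=\kappa_I(X)$ otherwise. It follows that
\[
\Pi=1-\sum_iU_iL_i^*+\sum_I\kappa_I(U)L_I^*.
\]
Iterating \eqref{eq:adjoint} with $v=\Omega$ gives
\[
L_I^*aw=\sum_{a=a_0U_{i_1}a_1\cdots U_{i_k}a_k}\varphi(a_0)\cdots\varphi(a_{k-1})\,a_kw.
\]
Multiply by $\kappa_I(U)$, sum over $I$, and collect the terms with the same final segment $a_k$. The coefficient obtained is the moment-cumulant expansion of the preceding initial segment of $a$, arranged according to the block containing its last letter. Therefore
\[
\Pi aw=aw+\sum_i\sum_{a=a'U_ia''}\big(\varphi(a'U_i)a''-\varphi(a')U_ia''\big)w.
\]
The sum telescopes to $(\varphi(a)-a)w$, so $\Pi aw=\varphi(a)w$.

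Now let $g\in\cK\ominus\cR$. Since $\cR\subseteq Q\cF$, the vector $Qg$ is orthogonal to $\cR$, while $\Pi g=Q\Pi g\in\cR$. Thus
\[
\|Qg\|\le\|Qg-Q\Pi g\|=\Big\|\sum_iX_iQL_i^*g-\sum_I\kappa_I(X)QL_I^*g\Big\|
\le\Big(n\varepsilon+\frac12\Big)\sup_I\|QL_I^*g\|,
\]
which implies \eqref{eq:contraction}.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Under the assumptions \eqref{eq:small}, we have $\cN(Z(1))=\{0\}$.
\end{lemma}

\begin{proof}
Let $\zeta\in\cN(Z(1))\subseteq\cK$. A tensor containing some $e_i$ can be cut in exactly one way at the last such factor. Hence $v\otimes e_i\otimes w$ is defined for all $v\in\cF$ and $w\in Q\cF$, it has norm $\|v\|\|w\|$, and these vectors span a dense subspace of $\ker Q$.

We first claim that
\begin{equation}\label{eq:orthogonal}
\zeta\perp v\otimes e_i\otimes w\qquad\text{for all }v\in\cF,\ w\in\cR.
\end{equation}
For $v\in\cL$, this follows from Lemma \ref{lem:model} and the definition of the defect space. For general $v$, equation \eqref{eq:adjoint} and continuity give
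\[
\langle aw',v\otimes e_i\otimes w\rangle=\sum_{a=a'U_ia''}\langle a'\Omega,v\rangle\langle a''w',w\rangle
\]
for every word $a$ in the $U_k$ and every $w'\in\cR$. If $v\perp\cL$, then the right-hand side vanishes, so $v\otimes e_i\otimes w\perp\cK$. This proves \eqref{eq:orthogonal}.

It follows that $A_{v,i}^*\zeta\in\cK\ominus\cR$ for every $v$ of finite length. Put
\[
s=\sup\big\{\|QA_{v,i}^*\zeta\|:\ 1\le i\le n,\ v\text{ of finite length},\ \|v\|\le1\big\}\le\|\zeta\|.
\]
For $I=(i_1,\dots,i_k)$ we have $A_{v,i}L_I=A_{v',i_k}$, where $v'=v\otimes e_i\otimes L_{i_1}\cdots L_{i_{k-1}}\Omega$ has the same norm as $v$. Applying \eqref{eq:contraction} to $g=A_{v,i}^*\zeta$ therefore gives $s\le\frac23s$, so $s=0$. This means that $\zeta\in Q\cF$. Hence $L_i^*\zeta=0$ for all $i$, and
\[
\zeta=\Pi\zeta\in\cR.
\]
(If $n=0$, this conclusion is trivial.)

The same argument with left and right exchanged gives $\zeta=\Pi'\zeta$, where $\Pi'$ is a bounded operator satisfying $\Pi'b\Omega=\varphi(b)\Omega$ for every word $b$ in the $V_j$. Since $\Pi'\cR\subseteq\C\Omega$ and $\zeta\perp\Omega$, we conclude that $\zeta=0$.
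\end{proof}

We can now collect the resulting characterizations of bi-freeness.

\begin{theorem}\label{thm:main}
Let $Z_1,\dots,Z_K$ be families in $(A,\varphi)$, each with rank $\le1$ commutation, and let $Z$ be their union. Suppose that each $Z_k$ has at most $N$ left and at most $N$ right operators, all of norm at most $C$, where $C>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $Z_1,\dots,Z_K$ are bi-free,
\item $\Phi^*(Z(t))=\sum_k\Phi^*(Z_k(t))$ for all $t>0$,
\item $\Phi^*(Z(t))=\sum_k\Phi^*(Z_k(t))$ for some $t\ge(48NC)^2$.
\end{enumerate}
If $\chi^*(Z_k)>-\infty$ for all $k$, then these conditions are also equivalent to
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item $\chi^*(Z)=\sum_k\chi^*(Z_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cumulants of $Z(t)$ are the sums of those of $Z$ and those of the semicircular perturbation, and the latter has no non-zero mixed cumulants. Hence, for each $t$, the families $Z_k(t)$ are bi-free if and only if the families $Z_k$ are. Together with Theorem \ref{thm:CS}, this shows that (i) implies (ii). Clearly (ii) implies (iii).

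Assume (iii). Each family $t^{-1/2}Z_k$ satisfies the bounds in \eqref{eq:small} with $\varepsilon=Ct^{-1/2}$, and $Z_k(t)$ is obtained from $(t^{-1/2}Z_k)(1)$ by multiplying every operator by $\sqrt t$. Such a rescaling multiplies each $D_z(W)$ by a non-zero scalar, so it does not change the defect space. Thus $\cN(Z_k(t))=\{0\}$ by Lemma \ref{lem:vanishing}. The Fisher informations are finite by Lemma \ref{lem:model}, so Proposition \ref{prop:unique} shows that the $Z_k(t)$ are bi-free. This proves (i).

Finally, if each $\chi^*(Z_k)$ is finite, then
\[
\sum_k\chi^*(Z_k)-\chi^*(Z)=\frac12\int_0^\infty\Big(\Phi^*(Z(t))-\sum_k\Phi^*(Z_k(t))\Big)\,dt,
\]
and the integrand is non-negative by Lemma \ref{lem:equality}. Hence (ii) implies (iv). Conversely, (iv) forces the integrand to vanish almost everywhere, which gives (iii).
\end{proof}

In particular, a left operator $X$ and a right operator $Y$ of finite free entropy are independent if and only if $\chi^*(X\sqcup Y)=\chi^*(X)+\chi^*(Y)$, whether or not they are assumed to commute. Entropy therefore detects the dependence in Example \ref{ex:gap}. The last example shows that some hypothesis on the individual families is needed in Theorem \ref{thm:main}.

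\begin{example}\label{ex:matrix}
On $H=\C^2$, with $\Omega=(1,0)$ and $\zeta=(0,1)$, let
\[
X=\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad Y=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Take both $Z_1$ and $Z_2$ to be $(X\sqcup Y)$, so that $Z=(X,X\sqcup Y,Y)$. In the model of Notation \ref{not:fock} we have, for $k=1,2$,
\[
U_k\Omega=\sqrt t\,\Omega\otimes e_k\otimes\Omega,\qquad
V_k\Omega=\zeta+\sqrt t\,\Omega\otimes f_k\otimes\Omega,\qquad
[U_k,V_k]\Omega=\zeta.
\]
Thus $\Omega\otimes e_k\otimes\Omega$ and $\Omega\otimes f_k\otimes\Omega$ belong to $H_{Z_k(t)}$. By Lemma \ref{lem:model}, $\Phi^*(Z_k(t))=2/t$ and $\Phi^*(Z(t))=4/t$ for all $t>0$. Perturbing $Z(1)$ for a further time $t$ gives the distribution of $Z(1+t)$, so
\[
\chi^*(Z(1))=2\log(2\pi e)=\chi^*(Z_1(1))+\chi^*(Z_2(1)).
\]
Nevertheless, $\varphi(V_1)=\varphi(V_2)=0$ and $\varphi(V_1V_2)=1$, so $Z_1(1)$ and $Z_2(1)$ are not bi-free.\qed
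\end{example}

\end{document}
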